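\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\av}{\operatorname{av}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\fu}{\mathfrak u}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\title{Deciding Positivity of Branching Multiplicities\\ When Saturation Fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mulmuley and Sohoni asked for polynomial time algorithms deciding whether a
representation of a subgroup occurs in a representation of a reductive group, with the
rank and the highest weights as input. We give a deterministic, strongly polynomial
algorithm for each of the ten families of classical symmetric pairs in the stable range.
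Three of the families, among them Littlewood's restriction from $GL_p$ to $O_p$, are not
saturated, so the usual reduction to a linear program fails. For these we combine a
reciprocity with tensor products for an orthogonal group of exponentially large rank, a
proximity theorem for even partitions in a Horn polytope, and a distance which is convex
in both the rows and the columns of a diagram. Mulmuley and Sohoni also conjectured that
there is a strongly polynomial algorithm for tensor products over all symmetrizable
Kac--Moody algebras. We show that this is false for a hyperbolic algebra of rank three.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a reductive subgroup of a complex reductive group $G$. The coarsest question
about the branching law from $G$ to $H$ is the {\it positivity problem}: does a given
irreducible representation of $H$ occur in a given irreducible representation of $G$?
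Mulmuley and Sohoni \cite{MS} proposed that for natural families of pairs $(G,H)$ it can
be decided in time polynomial in the ranks and in the bit lengths of the highest weights.
Some restriction on the pairs is needed, since positivity of Kronecker coefficients is
NP-hard \cite{IMW}. In this paper we treat the ten families of classical symmetric pairs,
in the stable ranges listed in Table I of \S3.

For a fixed pair, even the multiplicities can be computed in polynomial time
\cite{DM,CDW}, so the difficulty lies in letting the rank grow. Here the model result
concerns Littlewood--Richardson coefficients. By the saturation theorem of Knutson and
Tao \cite{KT}, such a coefficient is positive as soon as a certain polytope is non-empty,
and linear programming decides this \cite{MS,DM}. B\"urgisser and Ikenmeyer \cite{BI}
later found a combinatorial algorithm. Two recent saturation theorems extend the reach of
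the first method: that of Min \cite{Min} for Newell--Littlewood numbers, conjectured in
\cite{GOY}, and that of OpenAI \cite{OAI} for the even spin groups. As we recall in \S3
and \S4, these theorems account for seven of the ten families.

The remaining families are $(GL_p,O_p)$, $(O_{p+q},O_p\times O_q)$ and $(Sp_{2p},GL_p)$.
Write $c^\lambda_{\mu\nu\delta}$ for the coefficient of the Schur function $s_\lambda$ in
$s_\mu s_\nu s_\delta$. The stable multiplicities for all three are of the form
\begin{equation}\label{r}
r(\lambda;\mu,\nu)=\sum_{\delta\text{ with even rows}}c^\lambda_{\mu\nu\delta}.
\end{equation}
These numbers are not saturated, even when $|\lambda|-|\mu|-|\nu|$ is even. For instance
$r(\lambda;\mu,\nu)=0$ if $\lambda$ has more than $|\mu|+|\nu|$ odd parts, and this
obstruction disappears when the partitions are doubled. One has to decide whether a
polytope of unbounded dimension contains a point with all its coordinates even. Our main
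result does this. The model of computation is specified in \S2.3.

\begin{thm}\label{main}
There is a deterministic, strongly polynomial algorithm which, given partitions
$\lambda,\mu,\nu$ with parts written in binary, decides whether $r(\lambda;\mu,\nu)>0$.
\end{thm}

\begin{cor}\label{ten}
For each of the ten families of classical symmetric pairs, in the range given in Table I,
the positivity problem has a deterministic, strongly polynomial algorithm.
\end{cor}

For tensor products, Mulmuley and Sohoni made a precise conjecture
\cite[Conjecture 2]{MS}: over symmetrizable Kac--Moody algebras, positivity can be decided
in polynomial time, and even by a strongly polynomial algorithm. Theorem \ref{main}
confirms this for $Sp_{2n}$ on a cone of triples where saturation fails (Corollary
\ref{sp}). In its full generality, however, the second assertion is false.

\begin{thm}\label{neg}
There is a symmetric Kac--Moody algebra of rank three for which no strongly polynomial
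algorithm decides positivity of tensor product multiplicities.
\end{thm}

We do not settle the first assertion of the conjecture, even in types $B$ and $C$, nor
the positivity problem for symmetric pairs outside the stable range. The proof of Theorem
\ref{main} uses the theorem of the preprint \cite{OAI}, and Corollary \ref{ten} also uses
\cite{Min}.

\subsection{Overview}
After fixing notation in \S2 and listing the branching rules in \S3, we prove Theorem
\ref{main} in three steps.
\begin{enumerate}
\item[\S4:] {\bf Reciprocity.} After transposition, the sum \eqref{r} is a tensor product
multiplicity for $SO_{2m}$, with $m$ about $\lambda_1$. That problem is saturated, but its
rank is exponential in the input. We deduce that it suffices to find a real $\delta$ which
is nearly even, and that we may first repeat all rows any number of times.
\item[\S5:] {\bf Proximity.} If an even $\delta$ exists, then there is one within distance
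$5n^4$ of any real solution, where $n$ bounds the number of rows. So only polynomially
many columns of $\delta$ are in doubt.
\item[\S6:] {\bf Projections.} We search for $\delta$ by alternating projections. Each
projection is computed in terms of rows, where it is a small linear program. Convergence
is proved in terms of columns, where evenness is a linear condition.
\end{enumerate}
Theorem \ref{neg} is proved in \S7, which is independent of \S\S3--6.

\section{Preliminaries and Notations}

\subsection{Sequences and Profiles}
A {\it sequence} is a weakly decreasing tuple $\alpha$ of real numbers. Its sum is
$|\alpha|$, and $\alpha^{\rev}$ is the same tuple read backwards. Partitions are padded
with zeros as needed. A partition $\alpha$ has $\ell(\alpha)$ non-zero parts and transpose
$\alpha'$. We use three operations:
\begin{enumerate}
\item[(i)] $\alpha\cup\beta$ lists the entries of $\alpha$ and $\beta$ in decreasing order;
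\item[(ii)] $\alpha^{[N]}$ repeats each entry of $\alpha$ exactly $N$ times;
\item[(iii)] $\av_N\alpha$ cuts $\alpha$ into consecutive blocks of length $N$, and
replaces each block by its mean.
\end{enumerate}

Fix $n\ge2$. The {\it profile} of a non-negative sequence $\delta$ of length $Nn$ is the
function
$$
\chi_\delta(t)=\frac1N\,\#\{i\mid\delta_i>t\},\qquad t\ge0.
$$
For a partition, it records the column lengths divided by $N$. Repetition does not change
the profile. We write $\|\cdot\|$ for the norm of $L^2(0,\infty)$, and $\|\cdot\|_1$ for
the $L^1$ norm of a function or the $\ell^1$ norm of a vector. Let $\Pi$ be the orthogonal
projection which averages a function over each interval $[2j,2j+2)$. It preserves
pointwise inequalities and takes weakly decreasing functions to weakly decreasing
functions. Call $\delta$ {\it even} if its entries are even integers. Then
$\Pi\chi_\delta=\chi_\delta$.

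\subsection{The Horn Cone}
Let $\mathcal H_m$ be the set of quadruples $(\lambda,\mu,\nu,\delta)$ of sequences of
length $m$ which are the spectra of Hermitian matrices $X+Y+Z,\ X,\ Y,\ Z$. We need the
following results of Klyachko \cite{Kl} and Knutson and Tao \cite{KT}. See \cite{Fu} for a
survey which includes the case of more than two summands.

\begin{enumerate}
\item[(H1)] $\mathcal H_m$ is a rational polyhedral cone. A quadruple of partitions with
at most $m$ parts lies in it if and only if $c^\lambda_{\mu\nu\delta}>0$.
\item[(H2)] $\mathcal H_m$ is a coordinate projection of an explicit cone defined by
$O(m^2)$ linear constraints with coefficients $0,\pm1$, with bounded fibers. The points
of this cone are pairs of hives with a common side.
\item[(H3)] Fix four complete flags $F^1,\dots,F^4$ in general position in $\C^m$. For a
subspace $S$, let $I^s(S)=\{k\mid S\cap F^s_k\neq S\cap F^s_{k-1}\}$. Put
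$(w^1,w^2,w^3,w^4)=(-\lambda^{\rev},\mu,\nu,\delta)$ and
$$
\deg_\delta S=\sum_{s=1}^4\ \sum_{k\in I^s(S)}w^s_k .
$$
Then $(\lambda,\mu,\nu,\delta)\in\mathcal H_m$ if and only if
$|\lambda|=|\mu|+|\nu|+|\delta|$ and $\deg_\delta S\le0$ for every $S$. Four subsets of the
same size are the sets $I^s(S)$ of some $S$ exactly when the product of their Schubert
classes on the Grassmannian is non-zero.
\end{enumerate}

The next lemma inflates Horn inequalities, a device familiar from the work of Bercovici
and Li \cite{BL}.

\begin{lem}\label{av}
Applied to all four sequences, $\av_N$ maps $\mathcal H_{Nm}$ into $\mathcal H_m$.
\end{lem}

\pf The Schubert class of $I=\{i_1<\dots<i_d\}$ is indexed by the partition $\alpha$ with
$\alpha_k=m-d+k-i_k$. Replace each $i\in I$ by the block $\{(i-1)N+1,\dots,iN\}$. This
replaces $\alpha$ by $N\alpha^{[N]}$. A product of Schubert classes is non-zero when the
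product of the corresponding Schur functions has a constituent inside the $d\times(m-d)$
rectangle. Positivity of a coefficient in a product of Schur functions is preserved by
dilating all partitions and by transposing them, hence by $\alpha\mapsto N\alpha^{[N]}$.
So the inflation of an inequality in (H3) for $\mathcal H_m$ holds on $\mathcal H_{Nm}$.
After division by $N$, it is the original inequality for the averaged sequences.
\hfill$\square$\medskip

Now fix partitions $\lambda,\mu,\nu$ with at most $n$ parts, and set
$$
Q_N=\{\delta\ge0\mid(\lambda^{[N]},\mu^{[N]},\nu^{[N]},\delta)\in\mathcal H_{Nn}\}.
$$
By (H1), we have $r(\lambda;\mu,\nu)>0$ if and only if $Q_1$ has an even point.

\begin{lem}\label{mix}
\begin{enumerate}
\item[(a)] If $\delta\in Q_N$ and $\zeta\in Q_M$, then $\delta\cup\zeta\in Q_{N+M}$, and its
profile is $(N\chi_\delta+M\chi_\zeta)/(N+M)$.
\item[(b)] If $\delta\in Q_{MN}$, then $\av_M\delta\in Q_N$, and the two profiles differ
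pointwise by at most $1/N$.
\item[(c)] If $\delta\in Q_M$, then
$(\av_M\delta)_i=\int_0^\infty\tau(\chi_\delta(t)-i+1)\,dt$, where
$\tau(x)=\min(1,\max(0,x))$.
\end{enumerate}
\end{lem}

\pf For (a), take direct sums of Hermitian matrices. The first claim of (b) is Lemma
\ref{av}. If $k$ entries of $\delta$ exceed $t$, then between $\lfloor k/M\rfloor$ and
$\lceil k/M\rceil$ entries of $\av_M\delta$ do, which gives the second. In (c), the
integrand is the proportion of the entries of the $i$-th block which exceed $t$.
\hfill$\square$

\subsection{Strongly Polynomial Algorithms}
The permitted operations are addition, subtraction, multiplication, division, comparison
and taking the integer part. The last of these allows us to test parity. An algorithm is
{\it strongly polynomial} if the number of operations is polynomial in the number of
integers in the input, and all intermediate numbers have bit length polynomial in that of
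the input. In particular, it runs in polynomial time in the usual sense. By a theorem of
Tardos \cite{Ta}, a linear program whose constraint matrix has entries $0,\pm1$ can be
solved in strongly polynomial time, for any rational objective and right hand side. If
the feasible set is a non-empty polytope, we may take the solution to be a vertex.

\section{Branching Rules in the Stable Range}

Along with \eqref{r}, consider
$$
k(\lambda;\mu,\nu)=\sum_{\delta\text{ with even columns}}c^\lambda_{\mu\nu\delta},
\qquad
N_{\lambda\mu\nu}=\sum_{\alpha,\beta,\gamma}
c^\lambda_{\alpha\beta}\,c^\mu_{\alpha\gamma}\,c^\nu_{\beta\gamma}.
$$
The formulas in Table I go back to Littlewood, Newell, King, Koike and Terada. Uniform
proofs and the history are in \cite{HTW1}. For a diagonal pair, the entry is the
multiplicity of $\lambda$ in the tensor product of $\mu$ and $\nu$. Otherwise $\lambda$
labels a representation of $G$, polynomial if $G$ is a general linear group, and
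$\mu,\nu$ label one of $H$. When $H=GL_p$ is a Levi subgroup, $\mu$ and $\nu$ give the
positive and the negative entries of its highest weight. The letter $\ell$ denotes the
largest length of the partitions involved.

\medskip
\begin{center}
{\bf Table I: Stable Branching Multiplicities}\\[6pt]
\begin{tabular}{|c|c|c|}\hline
$(G,H)$ & Range & Multiplicity\\ \hline\hline
$(GL_p\times GL_p,GL_p)$ & all & $c^\lambda_{\mu\nu}$\\
$(GL_{p+q},GL_p\times GL_q)$ & all & $c^\lambda_{\mu\nu}$\\ \hline
$(O_p\times O_p,O_p)$ & $\ell(\lambda),\ \ell(\mu)+\ell(\nu)\le p/2$ & $N_{\lambda\mu\nu}$\\
$(Sp_{2p}\times Sp_{2p},Sp_{2p})$ & $\ell(\lambda),\ \ell(\mu)+\ell(\nu)\le p$ & $N_{\lambda\mu\nu}$\\ \hline
$(Sp_{2p+2q},Sp_{2p}\times Sp_{2q})$ & $\ell\le\min(p,q)$ & $k(\lambda;\mu,\nu)$\\
$(O_{2p},GL_p)$ & $\ell\le p/2$ & $k(\lambda;\mu,\nu)$\\
$(GL_{2p},Sp_{2p})$ & $\ell\le p$ & $k(\lambda;\mu,\emptyset)$\\ \hline
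$(O_{p+q},O_p\times O_q)$ & $\ell\le\min(p,q)/2$ & $r(\lambda;\mu,\nu)$\\
$(Sp_{2p},GL_p)$ & $\ell\le p/2$ & $r(\lambda;\mu,\nu)$\\
$(GL_p,O_p)$ & $\ell\le p/2$ & $r(\lambda;\mu,\emptyset)$\\ \hline
\end{tabular}
\end{center}
\medskip

The first two rows are the case treated in \cite{MS}. Min's theorem
\cite[Theorem 1.2]{Min} says that if $|\lambda|+|\mu|+|\nu|$ is even and
$N_{j\lambda,j\mu,j\nu}>0$ for some $j\ge1$, then $N_{\lambda\mu\nu}>0$. So the next two
rows are decided by a parity test and a linear program on three hives. The same holds,
with two hives, for the rows involving $k$, by Proposition \ref{robust} below. Corollary
\ref{ten} will therefore follow from Theorem \ref{main}.

\section{Reciprocity between Rows and Columns}

Transposing all diagrams gives
\begin{equation}\label{transpose}
r(\lambda;\mu,\nu)=k(\lambda';\mu',\nu').
\end{equation}
We now read the right hand side as a multiplicity for a different symmetric pair. That one
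space of $GL_m$ highest weight vectors can describe two branching laws is the reciprocity
principle developed in \cite{Ho,HTW2}. The instance which we need is a standard
computation with generalized Verma modules.

\begin{lem}\label{deep}
Let $\mathfrak g$ be $\mathfrak{so}_{2m}$ or $\mathfrak{sp}_{2m}$. Let $\lambda,\mu,\nu$ be
partitions with at most $m$ parts such that $e=\frac12(|\lambda|-|\mu|-|\nu|)$ is a
non-negative integer. For an integer $a\ge\lambda_1,\mu_1,\nu_1$ put
$$
\alpha=(a^m)-\mu^{\rev},\qquad\beta=(a^m)-\nu^{\rev},\qquad\xi=((2a)^m)-\lambda^{\rev}.
$$
If $e\le\min(\alpha_m,\beta_m)$, then the multiplicity of $V(\xi)$ in
$V(\alpha)\otimes V(\beta)$ is $k(\lambda;\mu,\nu)$ for $\mathfrak{so}_{2m}$, and
$r(\lambda;\mu,\nu)$ for $\mathfrak{sp}_{2m}$.
\end{lem}

\pf Write $\mathfrak g=\fu^-\oplus\mathfrak{gl}_m\oplus\fu^+$, where $\fu^-$ is the dual of
$\wedge^2\C^m$ or of $S^2\C^m$. Let $F(\alpha)$ be the irreducible $\mathfrak{gl}_m$-module
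of highest weight $\alpha$. Since $V(\xi)/\fu^-V(\xi)=F(\xi)$, we want the multiplicity of
$F(\xi)$ in the $\fu^-$-coinvariants of $V(\alpha)\otimes V(\beta)$. Grade all modules by
their degree in $\fu^-$. The action of the center of $\mathfrak{gl}_m$ shows that $F(\xi)$
can occur only in degree $e$.

The kernel of the surjection $S(\fu^-)\otimes F(\alpha)\to V(\alpha)$ is generated by a
highest weight vector of degree $\alpha_{m-1}+\alpha_m+1$ in the orthogonal case, and
$\alpha_m+1$ in the symplectic case. So the map is bijective in degrees at most $e$, and
likewise for $\beta$. We may therefore compute the coinvariants with the generalized Verma
modules, and we obtain $S(\fu^-)\otimes F(\alpha)\otimes F(\beta)$. The module $S(\fu^-)$
is the sum of one copy of each $F(\delta)^*$, where $\ell(\delta)\le m$ and $\delta$ has
even columns, respectively even rows. Dualizing and twisting by $\det^{2a}$ gives the
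result. \hfill$\square$\medskip

Let $\Gamma_m$ be the closed cone generated by the triples $(\alpha,\beta,\xi)$ with
$V(\xi)\subset V(\alpha)\otimes V(\beta)$ for $\mathfrak{so}_{2m}$. We use two facts.
\begin{enumerate}
\item[(D1)] Among dominant triples, $\Gamma_m$ is defined by inequalities
$\langle w_1\omega,\alpha\rangle+\langle w_2\omega,\beta\rangle-\langle w_3\omega,\xi\rangle\le0$,
with $\omega$ a fundamental coweight and the $w_i$ in the Weyl group. For every integral
point of $\Gamma_m$, the inclusion holds after some dilation \cite{BS,Ku}. In type $D$,
the inequalities can be scaled to have coefficients $0,\pm1$.
\item[(D2)] If $\alpha+\beta-\xi$ is in the root lattice and
$V(j\xi)\subset V(j\alpha)\otimes V(j\beta)$ for some $j\ge1$, then
$V(\xi)\subset V(\alpha)\otimes V(\beta)$ \cite[Theorem 1.1]{OAI}.
\end{enumerate}

\begin{prop}\label{robust}
Let $m\ge4$ be even, and let $\lambda,\mu,\nu$ be partitions with at most $m$ parts and
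$|\lambda|-|\mu|-|\nu|$ even. Suppose that $(\lambda,\mu,\nu,d)\in\mathcal H_m$ for a real
sequence $d\ge0$ with
$$
\sum_{j=1}^{m/2}(d_{2j-1}-d_{2j})<1 .
$$
Then $k(\lambda;\mu,\nu)>0$.
\end{prop}

\pf Choose Hermitian matrices $X,Y,Z$ for this quadruple. Keep the eigenvectors of $Z$,
and replace the eigenvalues $d_{2j-1}$ and $d_{2j}$ by their mean for every $j$. This
preserves the trace and changes $Z$ by less than $1$ in the trace norm. By Lidskii's
inequality, we get $(\Lambda,\mu,\nu,\bar d)\in\mathcal H_m$ with
$$
\bar d\ge0,\qquad\bar d_{2j-1}=\bar d_{2j},\qquad|\Lambda|=|\lambda|,\qquad
\|\Lambda-\lambda\|_1<1 .
$$
Apart from the last, which is open, these conditions define a rational polyhedron. So we
may assume that $\Lambda$ and $\bar d$ are rational. Also $\Lambda\ge0$, since it is the
spectrum of a sum of positive semidefinite matrices. By (H1), we have
$k(j\Lambda;j\mu,j\nu)>0$ for some $j\ge1$.

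Define $\alpha,\beta,\xi$ as in Lemma \ref{deep} with $a=2|\lambda|$, and put
$\Xi=((2a)^m)-\Lambda^{\rev}$. The hypothesis of that lemma holds for $(\lambda,\mu,\nu,a)$
and for $(j\Lambda,j\mu,j\nu,ja)$. Hence $(\alpha,\beta,\Xi)\in\Gamma_m$. Each scaled linear
form in (D1) is at most $0$ at this point, so it is less than $1$ at $(\alpha,\beta,\xi)$.
Its value there is an integer, and thus $(\alpha,\beta,\xi)\in\Gamma_m$. The vector
$\alpha+\beta-\xi$ is integral with even sum, so it lies in the root lattice. Now (D1),
(D2) and Lemma \ref{deep} give $k(\lambda;\mu,\nu)>0$. \hfill$\square$\medskip

We return to the partitions $\lambda,\mu,\nu$ with at most $n$ parts fixed in \S2.2.

\begin{cor}\label{sound}
Suppose that $|\lambda|-|\mu|-|\nu|$ is even. If for some $N$ there is a rational
$\delta\in Q_N$ with $\|\chi_\delta-\Pi\chi_\delta\|_1<1$, then $r(\lambda;\mu,\nu)>0$.
\end{cor}

\pf Take an even $m\ge\max(4,\lambda_1)$. By positive semidefiniteness,
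$\mu_1,\nu_1,\delta_1\le m$. Choose $J$ so that $J\delta$ is integral. By (H1) the
coefficient attached to $(J\lambda^{[N]},J\mu^{[N]},J\nu^{[N]},J\delta)$ is positive, and
hence so is that of the transposed partitions. Therefore
$$
\bigl(N(\lambda')^{[J]},\ N(\mu')^{[J]},\ N(\nu')^{[J]},\ (J\delta)'\bigr)\in\mathcal H_{Jm}.
$$
Apply $\av_J$ and divide by $N$. By Lemma \ref{av}, we obtain
$(\lambda',\mu',\nu',d)\in\mathcal H_m$, where $d_i=\int_{i-1}^i\chi_\delta$. The
difference $d_{2j-1}-d_{2j}$ is unchanged if $\chi_\delta$ is replaced by
$\chi_\delta-\Pi\chi_\delta$ in this formula. So the sum of these differences is at most
$\|\chi_\delta-\Pi\chi_\delta\|_1<1$. Conclude by Proposition \ref{robust} and
\eqref{transpose}. \hfill$\square$

\section{Proximity of Even Partitions}

The general proximity theorem of integer programming \cite{CGST} bounds the distance from
a real solution to an integral one in terms of the subdeterminants of the constraints. We
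do not control these for hives. Instead we uncross subspaces, as in the construction of
Harder--Narasimhan filtrations.

\begin{thm}\label{prox}
If $Q_1$ has an even point, then for every $z\in Q_1$ it has an even point $g$ with
$\|g-z\|_1\le5n^4$.
\end{thm}

\pf Let $g$ be an even point of $Q_1$ nearest to $z$ in the $\ell^1$ norm. Put
$g_0=\infty$ and $g_{n+1}=0$.

\smallskip\noindent{\it Step 1: a point which interlaces $g$.}
By Lemma \ref{mix}, the sequence $h=\av_n(g^{[n-1]}\cup z)$ lies in $Q_1$. The profile of
$g^{[n-1]}\cup z$ is $\chi_g+\epsilon$, where $\epsilon=(\chi_z-\chi_g)/n$ has values in
$[-1,1]$. Write $\epsilon_+$ and $\epsilon_-$ for its positive and negative parts. Since
$\chi_g=i$ on $[g_{i+1},g_i)$, Lemma \ref{mix}(c) gives
$$
h_i-g_i=u_i-v_i,\qquad\text{where}\quad
u_i=\int_{g_i}^{g_{i-1}}\epsilon_+\,,\quad v_i=\int_{g_{i+1}}^{g_i}\epsilon_-\,.
$$
We have $\epsilon\le0$ where $\chi_g=n$, and $\epsilon\ge0$ where $\chi_g=0$. Moreover
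$|z|=|g|$ and $\|\chi_z-\chi_g\|_1=\|z-g\|_1$. Hence
\begin{equation}\label{mass}
\sum_iu_i=\sum_iv_i=\frac{\|z-g\|_1}{2n}.
\end{equation}
On $[g_i,g_{i-1})$, the inequality $\epsilon(t)>0$ means that $t<z_i$. On $[g_{i+1},g_i)$,
the inequality $\epsilon(t)<0$ means that $t\ge z_i$. So if we set
$A=\{i\mid u_i>n^2\}$ and $B=\{j\mid v_j>n^2\}$, then
\begin{equation}\label{gaps}
\begin{aligned}
g_{i-1}-g_i&>n^2, & z_i-g_i&>n^2 &&(i\in A),\\
g_j-g_{j+1}&>n^2, & g_j-z_j&>n^2 &&(j\in B).
\end{aligned}
\end{equation}
In particular, $A$ and $B$ are disjoint.

\smallskip\noindent{\it Step 2: separating one pair of rows.}
In the notation of (H3), write $F=F^4$, $I(S)=I^4(S)$ and $\sigma(S)=-\deg_gS$. Thus
$\sigma(S)$ is a non-negative integer. Let $i\in A$ and $j\in B$. Increase $g_i$ by $2$ and
decrease $g_j$ by $2$. By \eqref{gaps} and $n^2\ge4$, the result is an even partition of
the same size which is nearer to $z$. It is therefore not in $Q_1$, and some subspace
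$S_{ij}$ has positive degree for it. This forces
$$
i\in I(S_{ij}),\qquad j\notin I(S_{ij}),\qquad\sigma(S_{ij})\le1 .
$$

\smallskip\noindent{\it Step 3: separating $A$ from $B$.}
For subspaces $S,T$ put
$$
d_k=\dim((S+T)\cap F_k)+\dim(S\cap T\cap F_k)-\dim(S\cap F_k)-\dim(T\cap F_k).
$$
Then $d_k\ge0$ and $d_0=d_n=0$. Summation by parts gives
$$
\sum_{k\in I(S)}g_k=g_n\dim S+\sum_{k<n}(g_k-g_{k+1})\dim(S\cap F_k),
$$
and there is a similar formula for each of the other three flags. It follows that
\begin{equation}\label{submod}
\sigma(S+T)+\sigma(S\cap T)+\sum_{k<n}(g_k-g_{k+1})\,d_k\le\sigma(S)+\sigma(T).
\end{equation}
Also, with $\mathbf1$ denoting an indicator function,
\begin{equation}\label{jump}
\mathbf1_{I(S+T)}(k)+\mathbf1_{I(S\cap T)}(k)-\mathbf1_{I(S)}(k)-\mathbf1_{I(T)}(k)
=d_k-d_{k-1}.
\end{equation}
Suppose that $\sigma(S)+\sigma(T)\le n^2$. By \eqref{gaps} and \eqref{submod}, we have
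$d_{i-1}=0$ for $i\in A$ and $d_j=0$ for $j\in B$. Then \eqref{jump} has two consequences:
\begin{enumerate}
\item[(a)] if $i\in A$ lies in both $I(S)$ and $I(T)$, it lies in $I(S\cap T)$;
\item[(b)] if $j\in B$ lies in neither $I(S)$ nor $I(T)$, it does not lie in $I(S+T)$.
\end{enumerate}
Now form, one operation at a time, the subspaces
$$
S_i=\bigcap_{j\in B}S_{ij},\qquad S=\sum_{i\in A}S_i .
$$
An empty intersection is $\C^n$ and an empty sum is $0$; both have $\sigma=0$. By
\eqref{submod}, the value of $\sigma$ on each intermediate subspace is at most the number
of the $S_{ij}$ used in it. There are at most $n^2$ of these, and each is used once. So (a)
and (b) apply at every step. The set $I(\cdot)$ grows with the subspace. Together with
(a), this shows that $I(S_i)$ contains $i$ and misses $B$. Together with (b), it then
shows that
$$
A\subset I(S),\qquad B\cap I(S)=\emptyset,\qquad\sigma(S)\le n^2 .
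$$

\smallskip\noindent{\it Step 4: conclusion.}
Since $h\in Q_1$, we have $\deg_hS\le0$. Using \eqref{mass}, we get
$$
n^2\ge\sigma(S)\ge\sum_{k\in I(S)}(u_k-v_k)\ge\sum_{k\in A}u_k-\sum_{k\notin B}v_k
\ge\frac{\|z-g\|_1}{2n}-2n^3 .
$$
Thus $\|z-g\|_1\le4n^4+2n^3\le5n^4$. \hfill$\square$

\section{The Algorithm}

We use the method of alternating projections \cite{CG}. Two convex structures are
involved: one may average sequences, or one may average their profiles. They correspond to
displacement interpolation and to mixture of measures \cite{Mc}. The squared $L^2$ distance
is obviously convex for the second. The following lemma shows that it is also convex for
the first.

\begin{lem}\label{convex}
Let $y\in L^2(0,\infty)$ be weakly decreasing, with $\Pi y=y$. For every non-negative
sequence $\delta$ of length $Nn$,
$$
\|\chi_\delta-y\|^2=\|y\|^2+\sum_{i=1}^{Nn}f_i(\delta_i),\qquad
f_i(s)=\int_0^s\Bigl(\frac{2i-1}{N^2}-\frac{2y(t)}N\Bigr)dt .
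$$
Each $f_i$ is convex, and is linear between consecutive even integers.
\end{lem}

\pf The indices $i$ with $\delta_i>t$ form an initial segment, so
$N^2\chi_\delta(t)^2=\sum_{\delta_i>t}(2i-1)$. Expand the square and integrate. The
integrand of $f_i$ is weakly increasing, and is constant on each $[2j,2j+2)$.
\hfill$\square$

\subsection{Description}
Let $\lambda,\mu,\nu$ have at most $n$ parts, with $n\ge2$. Set
$$
C=11n^6,\qquad M=4C^2,\qquad N=2M^2 .
$$
\begin{enumerate}
\item[1.] If $|\lambda|-|\mu|-|\nu|$ is odd or $Q_1$ is empty, answer {\it no}. Otherwise
find a point $z\in Q_1$.
\item[2.] Let $a_i$ be the greatest even integer not above $\max(0,z_i-5n^4)$, and let
$b_i$ be the least even integer not below $z_i+5n^4$. Put $y_0=\chi_a$ and
$$
P=\{\delta\in Q_N\mid a^{[N]}\le\delta\le b^{[N]}\}
=\{\delta\in Q_N\mid\chi_a\le\chi_\delta\le\chi_b\}.
$$
\item[3.] For $k=1,\dots,M$, find a rational $\delta\in P$ minimizing
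$\|\chi_\delta-y_{k-1}\|$, and put $p_k=\chi_\delta$ and $y_k=\Pi p_k$.
\item[4.] Answer {\it yes} if $\|p_k-y_k\|^2<1/C$ for some $k$, and {\it no} otherwise.
\end{enumerate}
The polytope $P$ is non-empty, since it contains $z^{[N]}$.

\subsection{Proof of Theorem \ref{main}}
The answers given in step 1 are clearly correct. Since $a$ and $b$ are even, $\Pi$ fixes
$\chi_a$ and $\chi_b$. So all the $p_k$ and $y_k$ lie between these two functions. We have
$b_i-a_i\le10n^4+4\le11n^4$. Hence $\chi_b-\chi_a$ has integral at most $11n^5$, and its
values are integers between $0$ and $n$. Consequently, if $f$ and $f'$ lie between $\chi_a$
and $\chi_b$, then
\begin{equation}\label{diam}
\|f-f'\|^2\le C,\quad\text{and $f-f'$ is supported on a set of measure at most }C .
\end{equation}

\smallskip\noindent{\it The answer yes is correct.}
If $\|p_k-y_k\|^2<1/C$, then \eqref{diam} and the Cauchy--Schwarz inequality give
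$\|p_k-\Pi p_k\|_1<1$. By Corollary \ref{sound}, we have $r(\lambda;\mu,\nu)>0$.

\smallskip\noindent{\it The answer no is correct.}
Suppose that $r(\lambda;\mu,\nu)>0$. By Theorem \ref{prox}, there is an even $g\in Q_1$
with $a\le g\le b$. Put $\gamma=\chi_g$, so that $\Pi\gamma=\gamma$. Fix $k$, and write
$y=y_{k-1}$ and $p=p_k=\chi_\delta$. By Lemma \ref{mix}(a), the sequence
$\zeta=\delta^{[M-1]}\cup g^{[N]}$ lies in $Q_{MN}$ and has profile
$$
q=p+\frac{\gamma-p}M .
$$
As $\chi_a\le q\le\chi_b$, we have $a^{[MN]}\le\zeta\le b^{[MN]}$. By Lemma \ref{mix}(b)
and \eqref{diam}, the sequence $\av_M\zeta$ lies in $P$, and its profile is within
$\sqrt C/N$ of $q$ in $L^2$. The minimality of $p$ gives $\|p-y\|\le\|q-y\|+\sqrt C/N$.
Both norms are at most $\sqrt C$, so
$$
\|p-y\|^2\le\|q-y\|^2+\frac{2C}N
\le\|p-y\|^2+\frac2M\langle p-y,\gamma-p\rangle+\frac C{M^2}+\frac{2C}N .
$$
Since $N=2M^2$, this says that $2\langle p-y,\gamma-p\rangle\ge-2C/M$. Therefore
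$$
\|\gamma-y_{k-1}\|^2\ge\|\gamma-p_k\|^2-\frac{2C}M
=\|\gamma-y_k\|^2+\|p_k-y_k\|^2-\frac{2C}M .
$$
The equality holds because $\Pi$ is an orthogonal projection which fixes $\gamma$. Summing
over $k$, we obtain
$$
\sum_{k=1}^M\|p_k-y_k\|^2\le\|\gamma-y_0\|^2+2C\le3C .
$$
Some term is at most $3C/M<1/C$, and the algorithm answers {\it yes}.

\smallskip\noindent{\it Running time.}
By (H2), step 1 is a linear program with coefficients $0,\pm1$. In step 3, write
$\delta_i=a^{[N]}_i+\sum_jx_{ij}$ with $0\le x_{ij}\le2$, using one variable for each
interval $[2j,2j+2]$ between $a^{[N]}_i$ and $b^{[N]}_i$. Give $x_{ij}$ the slope of $f_i$
on that interval as its cost. By Lemma \ref{convex} the slopes increase with $j$, so
minimizing the total cost minimizes $\|\chi_\delta-y_{k-1}\|$. With (H2), this is a linear
program of size polynomial in $n$ and with constraint coefficients $0,\pm1$. We solve it
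by Tardos's algorithm.

Only the objective depends on $k$. All the solutions are thus vertices of one polytope,
and their bit lengths have a common polynomial bound. The function $y_k$ differs from
$\chi_a$ on at most $C$ of the intervals $[2j,2j+2)$. Its values on these, the next costs,
and $\|p_k-y_k\|^2$ are computed from $\delta$ in a number of operations polynomial in $n$.
There are $M$ rounds, so the algorithm is strongly polynomial. \hfill$\square$

\begin{cor}\label{sp}
Let $\alpha,\beta,\xi$ be dominant weights of $Sp_{2n}$ with
$|\alpha|+|\beta|-|\xi|\le2\min(\alpha_n,\beta_n)$. Whether $V(\xi)$ occurs in
$V(\alpha)\otimes V(\beta)$ can be decided in strongly polynomial time, with $n$ part of
the input.
\end{cor}

\pf It does not occur unless $|\alpha|+|\beta|-|\xi|$ is even and non-negative. In that
case apply Lemma \ref{deep} with $a=\max(\alpha_1,\beta_1,\xi_1)$ and $m=n$, and then Theorem
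\ref{main}. The hypothesis $a\ge\lambda_1$ of the lemma serves only to make $\xi$ dominant,
which is given here. \hfill$\square$\medskip

\noindent{\bf Remark:} Saturation fails in this range. Take $\alpha=\beta=(1^n)$ and
$\xi=(2^{n-2},1,1)$. The multiplicity is $r((1,1);\emptyset,\emptyset)=0$, while for the
doubled weights it is $r((2,2);\emptyset,\emptyset)=1$.

\section{Tensor Products for a Hyperbolic Kac--Moody Algebra}

Let $\mathfrak g$ be the Kac--Moody algebra with Cartan matrix
$$
\begin{pmatrix}2&-2&0\\-2&2&-1\\0&-1&2\end{pmatrix}.
$$
Feingold and Frenkel \cite{FF} identified its Weyl group with $PGL_2(\mathbb Z)$ acting on
binary quadratic forms, and the formulas below come from that identification. We write
weights in the basis of fundamental weights $\omega_1,\omega_2,\omega_3$, so that the
simple roots $\alpha_1,\alpha_2,\alpha_3$ are the rows of the matrix. For integers $a,b$ put
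$$
\eta(a,b)=(2ab,\ b^2-2ab,\ a^2-b^2),\qquad\theta(a,b)=(a^2+b^2)(1,1,1).
$$
Both $\theta$ and $\theta+\eta=\bigl((a+b)^2,\ (a-b)^2+b^2,\ 2a^2\bigr)$ are dominant.

\begin{prop}\label{gcd}
For positive integers $a,b$, the module $V(\theta+\eta)$ occurs in
$V(\theta)\otimes V(\omega_3)$ if and only if $a$ and $b$ are coprime.
\end{prop}

\pf The simple reflections act by $s_i\eta=\eta-\eta_i\alpha_i$. Substitution gives
$$
s_1\eta(a,b)=\eta(a,-b),\qquad s_2\eta(a,b)=\eta(b-a,b),\qquad s_3\eta(a,b)=\eta(b,a).
$$
These moves suffice to run the Euclidean algorithm. So $\eta(a,b)$ is conjugate under the
Weyl group to $\eta(d,0)=d^2\omega_3$, where $d=\gcd(a,b)$.

By Littelmann's rule \cite{Li}, the multiplicity in question counts the
Lakshmibai--Seshadri paths of shape $\omega_3$ which end at $\eta$ and whose translates by
$\theta$ stay in the dominant chamber. If $d=1$, the straight path to the extremal weight
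$\eta$ is one of them. Suppose that $d>1$. Since $\alpha_1+\alpha_2=-\omega_3$, we have
$d^2\omega_3=\omega_3-(d^2-1)(\alpha_1+\alpha_2)$. The lowering operators for $\alpha_1$
and $\alpha_2$ both kill the highest weight vector of $V(\omega_3)$. So neither
$d^2\omega_3$ nor its conjugate $\eta$ is a weight of $V(\omega_3)$, and no path ends at
$\eta$. \hfill$\square$\medskip

\noindent{\bf Proof of Theorem \ref{neg}.}
For this algebra the input consists of nine integers, so a strongly polynomial algorithm
would perform a bounded number of operations. By Proposition \ref{gcd}, it would yield a
finite computation tree which decides whether two integers are coprime. Mansour, Schieber
and Tiwari \cite{MST} proved that there is no such tree, even when the integer part
(equivalently, the remainder) is allowed along with the four arithmetic operations and
comparison. \hfill$\square$

\end{document}
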